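\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ph}{ph}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Wang--Ziller manifolds]{Wang--Ziller manifolds in all dimensions: classification and geometric applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R55, 57R65, 57R67; Secondary 53C25, 53C30, 55N15}
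\keywords{homogeneous Einstein manifold, circle bundle, normal invariant, real K-theory, Kreck--Stolz invariant}

\begin{document}

\begin{abstract}
The Wang--Ziller manifolds are simply connected homogeneous Einstein manifolds which are circle bundles over $\CP^r\times\CP^q$. We complete their classification up to homeomorphism. The essential case is $r=1$, which Kreck and Stolz settled in dimension seven. For $r=1$ and every $q\ge2$ we give explicit congruences that decide homotopy equivalence, homeomorphism, and diffeomorphism up to connected sum with a homotopy sphere. For even $q$ we also obtain the diffeomorphism classification. As applications, we find homeomorphic homogeneous Einstein manifolds with different stable tangent bundles, and we identify Wang--Ziller manifolds whose moduli spaces of nonnegatively curved metrics have infinitely many components.
\end{abstract}

\maketitle

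\section{Introduction}

When a family of homogeneous spaces depends on integer parameters, one wants to know which parameters give the same manifold. Kreck and Stolz \cite{KS88} answered this question for the simply connected circle bundles over $\CP^1\times\CP^2$. Their answer produced the first homogeneous spaces that are homeomorphic but not diffeomorphic. Related seven-dimensional circle quotients were classified by Kruggel \cite{Kr} and Escher \cite{Es}.

The Kreck--Stolz examples belong to a family of Einstein manifolds that occurs in every odd dimension at least five. For $1\le r\le q$ and coprime integers $k\ne0$ and $l\ge1$, put
\[
 M^{r,q}_{k,l}=(S^{2r+1}\times S^{2q+1})/S^1,
 \qquad \zeta\cdot(v,w)=(\zeta^lv,\zeta^kw).
\]
This is a principal circle bundle over $\CP^r\times\CP^q$. Wang and Ziller \cite{WZ} constructed a homogeneous Einstein metric on it and began the study of its topology.

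Our subject is the case $r=1<q$. Here $H^4$ has order $l^2$, the cohomology ring does not depend on $k$, and the rational Pontryagin classes vanish. Wang and Ziller proved that only finitely many diffeomorphism types occur for fixed $q$ and $l$, and they determined these types for $l=1,2$; see also \cite{BT}. As far as we know, no classification has been available for $q\ge3$ and $l\ge3$. The later applications to Sasakian geometry \cite{BT} and nonnegative curvature \cite{DKT} rely on the finiteness theorem instead.

\begin{remark}\label{rem:others}
The homeomorphism types of the other Wang--Ziller manifolds are as follows. The Betti numbers determine $r$ and $q$. If $2\le r<q$, then $H^{2r+2}$ has order $l^{r+1}$ and the rational class $p_1$ has coefficient $(r+1)l^2+(q+1)k^2$. Hence the homeomorphism type determines $l$ and $|k|$. If $r=q=1$, the manifold is $S^2\times S^3$ \cite{WZ}. If $r=q\ge2$, the classification of Shen and Su \cite{SS} applies: a complete invariant is $k^2+l^2$ for $q=2,3$ and the unordered pair $\{|k|,l\}$ for $q\ge4$.
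\end{remark}

From now on we fix $q\ge2$ and $l$, and write $M_k=M^{1,q}_{k,l}$. This manifold has dimension $2q+3$. The classification is expressed through two moduli. Put
\[
 N_0=l^2\prod_{p\mid l,\ p\text{ an odd prime}}p^{\lfloor q/(p-1)\rfloor},
 \qquad
 (N_{\Top},N_{\Diff})=
 \begin{cases}
 (N_0,\,N_0),&4\nmid l,\\
 (2N_0,\,2^{\lfloor q/2\rfloor}N_0),&4\mid l.
 \end{cases}
\]
Call $k$ and $k'$ \emph{$N$-equivalent} if
\[
 \begin{cases}
 k'\equiv k\pmod 2\ \text{ and }\ (q+1)(k'\pm k)\equiv0\pmod N\text{ for some sign},&q\text{ even},\\[.5ex]
 \frac{q+1}{2}\,(k'^2-k^2)\equiv0\pmod N,&q\text{ odd}.
 \end{cases}
\]
Together with Remark~\ref{rem:others}, the next theorem classifies all Wang--Ziller manifolds up to homeomorphism.

\begin{theorem}\label{thm:main}
$M_k$ and $M_{k'}$ are homeomorphic if and only if $k$ and $k'$ are $N_{\Top}$-equivalent.
\end{theorem}

The proof also gives the homotopy classification, which for $q=2$ and odd $l$ is contained in \cite{Kr}.

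\begin{theorem}\label{thm:homotopy}
$M_k$ and $M_{k'}$ are homotopy equivalent if and only if
\[
 (q+1)k\equiv(q+1)k'\pmod2\qquad\text{and}\qquad k^{q+1}\equiv\pm k'^{\,q+1}\pmod{l^2}.
\]
\end{theorem}

We turn to smooth structures. Two manifolds $M$ and $M'$ are \emph{almost diffeomorphic} if $M\#\Sigma$ is diffeomorphic to $M'$ for some homotopy sphere $\Sigma$.

\begin{theorem}\label{thm:almost}
$M_k$ and $M_{k'}$ are almost diffeomorphic if and only if $k$ and $k'$ are $N_{\Diff}$-equivalent. One can take $\Sigma\in bP_{2q+4}$, except possibly when $q=3$ and $4\mid l$.
\end{theorem}

For even $q$ the homotopy sphere is controlled by two rational numbers. Let $\theta=0$ if $l$ is odd and $\theta=1$ if $l$ is even, and let $B_2=\frac16$, $B_4=-\frac1{30},\dots$ be the Bernoulli numbers. Put
\begin{gather}
 A_i=\frac1l\Res_{y=0}\frac{1}{(2\sinh(y/2))^i}\,
 d\!\left(\frac{\cosh(\theta y/2)}{2\sinh(ly/2)}\right),\qquad
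 \Lambda=\frac1l\Res_{y=0}\coth^{q+1}y\;d(\coth ly),\notag\\
 \mu_0=\frac{1}{2^{q+3}(2^{q+1}-1)},\qquad
 \mu_1=-\frac{2q+4}{B_{q+2}}\,\mu_0,\notag\\
 s_0=A_{q+1}+\mu_0\Lambda,\qquad s_1=(q+1)A_{q-1}+\mu_1\Lambda.\label{eq:s}
\end{gather}

\begin{theorem}\label{thm:diffeo}
Let $q$ be even. Put $\delta=2$ if $4\mid q$ and $k$ is even, and $\delta=1$ otherwise. Then $M_k$ and $M_{k'}$ are diffeomorphic if and only if, after possibly replacing $k'$ by $-k'$,
\[
 k'-k\in2\Z,\qquad (q+1)(k'-k)\in N_{\Diff}\Z,\qquad
 (k'-k)s_0\in\delta\Z,\qquad (k'-k)s_1\in\Z.
\]
\end{theorem}

\begin{remark}
For $q=2$ one finds $896\,l^2s_0=3(l^2+3)(l^2-1)$ if $l$ is odd and $896\,l^2s_0=(3l^2+4)(l^2-4)$ if $l$ is even. Theorems~\ref{thm:main} and~\ref{thm:diffeo} then reduce to the congruences of \cite{KS88}.
\end{remark}

\begin{remark}
For odd $q$ we do not decide whether the homotopy sphere in Theorem~\ref{thm:almost} can be nontrivial. If $q\ge5$, it is either the standard sphere or the Kervaire sphere. Since $bP_{14}=0$, the theorem is a diffeomorphism classification for $q=5$. For example, $M^{1,5}_{1,15}$ and $M^{1,5}_{1999,15}$ are diffeomorphic, although $1999\not\equiv\pm1\pmod{15}$.
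\end{remark}

The necessity of the congruences comes from characteristic numbers of coboundaries, in the manner of Eells--Kuiper \cite{EK} and Kreck--Stolz. For sufficiency we construct a homotopy equivalence $M_k\to M_{k'}$ which commutes with the equivariant projections to $S^3$. Its normal invariant is then defined on the Borel construction of $S^3$. At a prime not dividing $l$ this space is a two-sphere; this is the prime-avoidance argument of Shen and Su \cite[Section~4.1]{SS}. At the odd primes dividing $l$, and at $2$ when $4\mid l$, we factor the equivalence into power maps and linear maps. This extends its normal invariant over $\CP^\infty$, where the Segal conjecture reduces it to real $K$-theory. Crowley and Nagy \cite{CN}, following Feshbach \cite{Fe}, used the Segal conjecture in the same way for complete intersections.

The classification has the following geometric consequences.

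\begin{theorem}\label{thm:geometry}
Let $q$ be even.
\begin{enumerate}
\item[(i)] The homogeneous Einstein manifolds $M^{1,q}_{1+32i,\,4}$ with $0\le i<2^{q/2-1}$ are all homeomorphic, and no two are almost diffeomorphic. If $q\ge8$, no homotopy equivalence $M^{1,q}_{1,4}\to M^{1,q}_{33,4}$ preserves the stable tangent bundle.
\item[(ii)] If $k$ is even and $l\ge3$, the moduli space of metrics of nonnegative sectional curvature on $M^{1,q}_{k,l}$ has infinitely many path components.
\end{enumerate}
\end{theorem}

Dessai, Klaus and Tuschmann \cite{DKT} obtained the conclusion of (ii) for all but finitely many odd $l$ and some value of $k$, found by the pigeonhole principle.

Section~\ref{sec:basic} recalls the cohomology of $M_k$ and proves the $p$-adic estimate behind the moduli. Section~\ref{sec:necessity} shows that the congruences are necessary. Section~\ref{sec:maps} constructs the homotopy equivalences, and Section~\ref{sec:normal} computes their normal invariants. Theorem~\ref{thm:main} is proved in Section~\ref{sec:surgery}, the smooth results in Section~\ref{sec:smooth}, and Theorem~\ref{thm:geometry} in Section~\ref{sec:geometry}.

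\section{Wang--Ziller manifolds and characteristic classes}\label{sec:basic}

Put $n=q+1$ and $m=\lfloor q/2\rfloor$, so that $\dim M_k=2n+1$. If $l=1$, then $M_k$ is a linear sphere bundle over $S^2$, classified by the parity of $nk$, and $s_0=s_1=0$. All our theorems hold in this case, so we assume $l\ge2$.

Let $L^b$ denote the representation of $S^1$ of weight $b$, and also the associated line bundle. Put $z=c_1(L)$. The generators $x\in H^2(\CP^1)$ and $y\in H^2(\CP^q)$ pull back to $lz$ and $kz$ on $M_k$.

\begin{proposition}[{\cite[Section~2]{WZ}}]\label{prop:cohomology}
$M_k$ is simply connected,
\[
 H^*(M_k;\Z)=\Z[z,w]/(l^2z^2,\,z^n,\,z^2w,\,w^2),\qquad |w|=2n-1,
\]
and $TM_k$ is stably isomorphic to $2L^l\oplus nL^k$. In particular $w_2(M_k)=nkz$.
\end{proposition}

We orient $M_k$ as the boundary of the disc bundle $D_k\to\CP^1\times\CP^q$ with Euler class $\chi=kx-ly$. Up to a sign independent of $k$, this is the quotient orientation. Complex conjugation on both spheres is a self-diffeomorphism of $M_k$ that reverses $z$. Conjugation on the second sphere alone is a diffeomorphism $M_k\to M_{-k}$ that preserves $z$ and has degree $(-1)^n$.

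We shall use the congruences one prime at a time. Write $v_p$ for the $p$-adic valuation.

\begin{lemma}\label{lem:local}
Let $N=N_{\Top}$ or $N_{\Diff}$. Then $k$ and $k'$ are $N$-equivalent if and only if $nk\equiv nk'\pmod2$ and there are signs $\eps_p$ for the primes $p\mid l$, with $\eps_p^n$ independent of $p$, such that
\begin{gather}
 \eps_pk'\equiv k\pmod p\quad(\text{modulo $4$ if $p=2$}),\label{eq:sign}\\
 v_p\bigl(n(\eps_pk'-k)\bigr)\ge v_p(N).\label{eq:val}
\end{gather}
\end{lemma}

\begin{proof}
One of $k'+k$ and $k'-k$ is prime to $p$ if $p$ is odd, and is twice an odd number if $p=2$. So the conditions other than \eqref{eq:sign} restate the definition. For odd $p$, \eqref{eq:sign} follows from \eqref{eq:val} because $v_p(n)\le\lfloor q/(p-1)\rfloor$. For $p=2$ it follows from \eqref{eq:val} if $n$ is odd. If $n$ is even, we take the sign that maximizes the valuation.
\end{proof}

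Note that \eqref{eq:sign} implies
\begin{equation}\label{eq:LTE}
 v_p\bigl((\eps_pk')^n-k^n\bigr)=v_p\bigl(n(\eps_pk'-k)\bigr).
\end{equation}

\subsection{A \texorpdfstring{$p$}{p}-adic estimate}
Fix a prime $p\mid l$, and put $v=v_p$, $a=v(l)$ and $h=\lfloor p/2\rfloor$. Thus $\lfloor m/h\rfloor$ equals $\lfloor q/(p-1)\rfloor$ for odd $p$, and equals $m$ for $p=2$. Treating $z$ as a formal variable, set
\[
 t=\exp z,\qquad \sigma_b=2\sinh(bz/2),\qquad \rho_b=\sigma_b/\sigma_1,\qquad
 u=\sigma_1^2=t+t^{-1}-2,\qquad R=\Z_p[[u]].
\]
The ring $R$ consists of the elements of $\Z_p[[t-1]]$ that are even in $z$. It contains $\rho_l^2$. If $p\nmid b$, then $\rho_b$ is a unit of $R$, and
\begin{equation}\label{eq:rho}
 \rho_b=b+\tfrac1{24}b(b^2-1)u+\cdots.
\end{equation}

\begin{proposition}\label{prop:estimate}
In this statement $n$ may be any positive integer. Suppose $k'\equiv k\pmod p$. If $p=2$, suppose also that $4\mid l$, $4\mid k'-k$ and $8\mid n(k'-k)$. Let $P=\sigma_{k'}/\sigma_k$; for odd $p$ we also allow $P=\tanh k'z/\tanh kz$. Write
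\[
 (P^n-1)/\rho_l^2=\sum_{j\ge0}Q_ju^j.
\]
Then $v(Q_j)\ge v(n(k'-k))-2a-\lfloor j/h\rfloor$, with equality whenever $h\mid j$.
\end{proposition}

\begin{proof}
Let $\cO$ be the ring of series $\sum c_ju^j\in\Q_p[[u]]$ with $v(c_j)\ge-j/h$ for all $j$. The series for which all these inequalities are strict form an ideal containing $p$ and $u$. The quotient is $\mathbb F_p[[\xi]]$ with $\xi=u^h/p$, and in this proof $\equiv$ means equality in the quotient. For $d\in\Z_p$ consider the Chebyshev expansion
\[
 H_d=\frac{\sinh dz}{d\sinh z}
 =\sum_{j\ge0}\binom{d+j}{j}\binom{d-1}{j}\frac{(j!)^2}{(2j+1)!}\,u^j.
\]
By Legendre's formula, $v((2j+1)!/(j!)^2)\le j/h$, with equality exactly for $j=0,h$. Hence $H_d\in\cO$. If $p\mid d$, then $H_d\equiv1+\kappa\xi$, where $\kappa\ne0$ does not depend on $d$. If $p=2$ and $d$ is odd, then $H_d\equiv1$.

Write $k'=k+4d$ and $P=1+Y$. For the first choice of $P$ we have $\sigma_{k'}-\sigma_k=4\cosh((k+2d)z/2)\sinh dz$. Since $u+4=4\cosh^2(z/2)$,
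\[
 Y=\frac dk\,(u+4)H_d\,C\quad\text{with }C\in1+uR,
 \qquad \rho_l^2=\frac{l^2}{4}(u+4)H_{l/2}^2.
\]
For the second choice, $Y=\sinh(4dz)/(\cosh k'z\,\sinh kz)$. As $p$ is then odd, $Y$ has the same form with $H_{4d}$ in place of $H_d$.

Now $P^n-1=nYU$, where $U=\sum_{i\ge1}\binom{n-1}{i-1}Y^{i-1}/i$. If $p\mid d$, then $Y\in p\cO$, and $Y\in4\cO$ when $p=2$. So $U\equiv1$. Otherwise $p=2$, $d$ is odd and $n$ is even. In this case $Y\in2\cO$ and $U\equiv1+Y/2\equiv1+\xi$. In every case
\[
 \frac{P^n-1}{\rho_l^2}=\frac{n(k'-k)}{kl^2}\,U',\qquad U'\in\cO,\quad U'\equiv(1+\kappa\xi)^{-1}.
\]
All coefficients of $(1+\kappa\xi)^{-1}$ are nonzero, which proves the claim.
\end{proof}

\section{Characteristic numbers of coboundaries}\label{sec:necessity}

The stable tangent bundle of $D_k$ has Chern roots $x$ (twice), $y$ ($n$ times) and $\chi$. For a power series $\omega$ in $x$ and $y$, let $\langle\omega\rangle_k$ be the coefficient of $xy^q$ in $\omega/\chi$. Here we set $x^2=0$ and invert $y$.

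If $0<4i<2n$, then $H^{4i-1}(M_k;\Q)=H^{4i}(M_k;\Q)=0$. So a class $\omega_1\in H^{4i}(D_k;\Q)$ has a unique lift to $(D_k,M_k)$, namely the Thom class times $\omega_1/\chi$. Let $f\colon M_k\to M_{k'}$ be a homeomorphism of degree $\eps$, and put $Z=D_k\cup_fD_{k'}$. It follows that
\begin{equation}\label{eq:add}
 \langle\omega_1\omega_2,[Z]\rangle=\langle\omega_1\omega_2\rangle_k-\eps\langle\omega_1\omega_2\rangle_{k'}
\end{equation}
for all $\omega_1\in H^{4i}(Z;\Q)$ and $\omega_2\in H^{2n+2-4i}(Z;\Q)$.

The integral extensions of $z$ over $D_k$ are the classes $\tilde z=\alpha x+\beta y$ with $\alpha l+\beta k=1$. If $p\mid l$, we can choose a sequence of them that converges $p$-adically to $y/k$. Characteristic numbers are polynomials in $\alpha$ and $\beta$. Hence, when we compute them modulo $\Z_p$, we may substitute $\tilde z=y/k$.

\begin{lemma}\label{lem:linking}
If $M_k\simeq M_{k'}$, then $nk\equiv nk'\pmod 2$ and $k^n\equiv\pm k'^n\pmod{l^2}$.
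\end{lemma}

\begin{proof}
The first congruence is the invariance of $w_2$. The linking number of $z^2$ and $z^{n-1}$ is $\pm\langle\tilde z^{n+1}\rangle_k$ modulo $\Z$. For $p\mid l$, we have $\langle\tilde z^{n+1}\rangle_k\equiv\langle(y/k)^{n+1}\rangle_k=-1/(k^nl^2)$ modulo $\Z_p$. A homotopy equivalence preserves the linking number up to sign.
\end{proof}

\begin{proposition}\label{prop:necessity}
Let $f\colon M_k\to M_{k'}$ be a homeomorphism of degree $\eps$ with $f^*z=z$. Then \eqref{eq:sign} and \eqref{eq:val} hold for $N=N_{\Top}$, with signs satisfying $\eps_p^n=\eps$. If $f$ comes from a diffeomorphism $M_k\#\Sigma\to M_{k'}$, they hold for $N=N_{\Diff}$.
\end{proposition}

\begin{proof}
Any two extensions of $z$ glue to a class $z\in H^2(Z;\Z)$. By topological transversality \cite[Chapter~9]{FQ}, $z^j$ is dual to a submanifold $Z_j$ with normal bundle $jL$. Under the last hypothesis of the proposition, $Z$ is smooth outside a point, and we take $Z_j$ to be a smooth submanifold missing that point.

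\smallskip\noindent\emph{Odd primes.} Let $p\mid l$ be odd, and let $\cL$ be the Hirzebruch class. The number $\sign Z_j=\langle\tanh^jz\cdot\cL(Z),[Z]\rangle$ is an integer. For $j\ge2$ we can evaluate it by \eqref{eq:add}. After the substitution $y=kz$, the contribution of $D_k$ is
\[
 -\Res_{z=0}\frac{k^2\tanh^jz}{\tanh^nkz\,\sinh^2klz}\,dz.
\]
We have $k^2/\sinh^2klz-1/\sinh^2lz\in R$. Since $dz=dt/t$, a Laurent series in $t-1$ over $\Z_p$ has residue in $\Z_p$. Therefore
\[
 \Res_{z=0}\frac{\tanh^jz}{\sinh^2lz}\bigl(\coth^nkz-\eps\coth^nk'z\bigr)\,dz\in\Z_p\qquad(j\ge2).
\]
Put $P=\tanh k'z/\tanh kz$ and $Q=(P^n-\eps)/\rho_l^2$. The integrand is $(t-1)^{j-n-2}Q$ times a unit of $\Z_p[[t-1]]$. Descending induction on $j$ shows that $Q$ has coefficients in $\Z_p$ modulo $(t-1)^n$. Thus the coefficients of $u^0,\dots,u^m$ in $Q$ lie in $\Z_p$, and
\begin{equation}\label{eq:ideal}
 P^n-\eps\in(\rho_l^2,u^{m+1})\subset R.
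\end{equation}

We claim that $k'\equiv\pm k\pmod p$. Suppose not. Then $p\ge5$, and
\[
 P=\frac{k'}{k}\Bigl(1+\frac{k^2-k'^2}{3}\,u+\cdots\Bigr)
\]
has a unit as its coefficient of $u$. The first two coefficients of $\rho_l^2$ are divisible by $p^2$, so \eqref{eq:ideal} gives $v(n)\ge2$. Now evaluate at a primitive $p$th root of unity $t$. There $\rho_l=0$ and $v(P^{p-1}-1)=v(u)=1/h$. As $1/h>1/(p-1)$, we get $v(P^{(p-1)n}-1)=1/h+v(n)$. By \eqref{eq:ideal} this is at least $(m+1)/h$. Hence $2+(p-1)v(n)\ge n\ge p^{v(n)}$, which is impossible for $v(n)\ge2$.

So \eqref{eq:sign} holds for a sign $\eps_p$, and the constant term of $Q$ gives $\eps_p^n=\eps$. Proposition~\ref{prop:estimate}, applied to $\eps_pk'$ and $j=h\lfloor m/h\rfloor$, gives \eqref{eq:val}.

\smallskip\noindent\emph{The prime two.} Let $l$ be even, and use extensions $\tilde z$ with $\alpha$ even. Then $\chi+n\tilde z$ reduces to $w_2(D_k)$ and restricts to $nz$ on $M_k$. The classes on the two halves glue to an integral lift $c$ of $w_2(Z)$. We have
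\[
 \langle(t-1)^j\exp(c/2)\hat A(Z),[Z]\rangle=\langle\exp(c_j/2)\hat A(Z_j),[Z_j]\rangle,
\]
where $c_j=c+jz$ lifts $w_2(Z_j)$. If $Z_j$ is smooth, this is the index of a Dirac operator. If $j\ge n-1$, it is an integer even for topological $Z_j$. Indeed, in dimension two it is $c_j[Z_j]/2$, and in dimension four it is $(c_j^2[Z_j]-\sign Z_j)/8$.

For $j\ge2$ the contribution of $D_k$ is
\[
 -\Res_{z=0}\frac{k^2(t-1)^jt^{n/2}}{\sigma_k^n\,\sigma_{kl}^2}\,dz,
\]
and $k^2/\sigma_{kl}^2-1/\sigma_l^2\in R$. Argue as before with $Q=((\sigma_{k'}/\sigma_k)^n-\eps)/\rho_l^2$. The coefficients of $u^0$ and $u^1$ in $Q$ lie in $\Z_2$. In the smooth case so do those of $u^2,\dots,u^m$.

Define $\eps_2$ by \eqref{eq:sign}. The constant term and \eqref{eq:LTE} give $\eps_2^n=\eps$ and $v(n(\eps_2k'-k))\ge2a$. This is \eqref{eq:val} if $a=1$. If $a\ge2$, apply Proposition~\ref{prop:estimate} with $j=1$, or with $j=m$ in the smooth case.
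\end{proof}

\section{Fibrewise maps and the homotopy classification}\label{sec:maps}

Put $S=S(2L^l)$ and $W_k=nL^k$, so that $M_k=(S\times S(W_k))/S^1$. Let $W$ and $W'$ be $n$-dimensional representations whose weights are prime to $l$. A \emph{fibrewise map} $F\colon W\to W'$ is an equivariant map $S\times S(W)\to S\times S(W')$ over $S$. Its degree is the degree on a fibre.

A fibrewise map $F\colon W_k\to W_{k'}$ induces a map $\bar F\colon M_k\to M_{k'}$ of the same degree with $\bar F^*z=z$. If the degree is $\pm1$, then $\bar F$ is a homotopy equivalence, by the homotopy sequences of the circle bundles.

We use two kinds of explicit fibrewise maps. The join of the maps $\zeta\mapsto\zeta^{r_i}$ is a \emph{power map} $\bigoplus L^{b_i}\to\bigoplus L^{b_ir_i}$ of degree $\prod r_i$. Let $\phi_k\colon W_1\to W_k$ be the power map of degree $k^n$. Next, suppose that all $b_i$ and $b_i'$ are congruent to one integer $b$ modulo $l$, and that $\sum b_i=\sum b_i'$. Then there is a linear isomorphism
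\begin{equation}\label{eq:linear}
 S\times\bigoplus L^{b_i}\cong S\times\bigoplus L^{b_i'}.
\end{equation}
Indeed, after tensoring with $L^{-b}$, both sides descend to complex bundles over $S^2$ of equal rank and degree.

A fibrewise map $F\colon W_k\to W_{k'}$ is the same as a section of the sphere bundle $S(W_{k'})$ over $M_k$. Let $F^+$ be the section obtained by changing $F$ on the top cell by $\eta^2\in\pi_{2n+1}(S^{2n-1})=\Z/2$. This operation commutes, up to homotopy, with pulling back along a map of odd degree.

\begin{lemma}\label{lem:unique}
Let $F,F'\colon W_k\to W_{k'}$ be fibrewise maps; here $l=1$ is allowed. Then $\deg F\equiv\deg F'\pmod{l^2}$. If the degrees are equal, $F'$ is homotopic to $F$ or to $F^+$.
\end{lemma}

\begin{proof}
The map $i\colon S(W_k)\to M_k$ is an $l$-fold cover of a fibre of $M_k\to\CP^1$, and that fibre is dual to $lz$. Hence $i^*\colon H^{2n-1}(M_k)\to H^{2n-1}(S(W_k))$ is multiplication by $\pm l^2$ on $\Z$. It takes the primary difference of the sections to the difference of their degrees. The remaining obstructions to a homotopy lie in $H^{2n}(M_k;\Z/2)=0$ and $H^{2n+1}(M_k;\Z/2)=\Z/2$.
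\end{proof}

\begin{proposition}\label{prop:exist}
If $nk\equiv nk'\pmod2$ and $dk^n\equiv k'^n\pmod{l^2}$, there is a fibrewise map $W_k\to W_{k'}$ of degree $d$.
\end{proposition}

\begin{proof}
Put $(b_1,\dots,b_n)=(k+l,k-l,k,\dots,k)$. These integers have no common factor, so there are integers $r_i$ with $r_ik\equiv k'\pmod l$ and $\sum b_ir_i=nk'$. The composite
\[
 F_0\colon W_k\cong\bigoplus L^{b_i}\longrightarrow\bigoplus L^{b_ir_i}\cong W_{k'}
\]
is a fibrewise map. Comparing $F_0\phi_k$ with $\phi_{k'}$ by Lemma~\ref{lem:unique}, we get $\deg F_0\equiv d\pmod{l^2}$.

We can therefore change the section $F_0$ over the $2n$-skeleton by a class $\omega\in H^{2n-1}(M_k)$ so that its degree becomes $d$. By Liao's formula \cite{Li}, the obstruction to extending the new section over the top cell is $Sq^2\omega+w_2(W_{k'})\,\omega$. By the Wu formula this equals $(nk+nk')z\omega=0$.
\end{proof}

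\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Combine Lemma~\ref{lem:linking} with the case $d=\pm1$ of Proposition~\ref{prop:exist}.
\end{proof}

For integers $x_1+x_2+x_3=0$, we call the composite
\begin{equation}\label{eq:elementary}
 W_1\longrightarrow L^{1+x_1l}\oplus L^{1+x_2l}\oplus L^{1+x_3l}\oplus(n-3)L\cong W_1
\end{equation}
of a power map and a linear isomorphism an \emph{elementary map}.

\begin{lemma}\label{lem:elementary}
If $k^n\equiv k'^n\pmod{l^2}$, there are composites $E,E'$ of elementary maps such that $k^n\deg E=k'^n\deg E'$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Q^\times$ be generated by the degrees of elementary maps, and let $[j]$ be the class of $1+jl$ in $\Q^\times/\Gamma$. The relations $[x_1][x_2][x_3]=1$ say that $j\mapsto[j]$ is a homomorphism. The identity $(1+l)(1+jl)=1+(1+j+jl)l$ then gives $[jl]=1$. So $\Gamma$ contains all integers congruent to $1$ modulo $l^2$. The number $k'^n/k^n$ is a quotient of two such integers.
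\end{proof}

\section{The normal invariant}\label{sec:normal}

Assume that $k$ and $k'$ are $N$-equivalent, where $N=N_{\Top}$ or $N_{\Diff}$. Replacing $k'$ by $-k'$ if necessary, we arrange that $\eps_p^n=1$ in Lemma~\ref{lem:local}. By \eqref{eq:LTE} and Proposition~\ref{prop:exist}, there is a fibrewise map $F\colon W_k\to W_{k'}$ of degree one. Put $M=M_{k'}$.

Let $X=ES^1\times_{S^1}S$. The classifying map $z\colon M\to\CP^\infty$ factors through $X$, and a fibrewise map induces a map of sphere bundles over $X$. In particular $F$ defines a class $\nu(F)\in[X,G/O]$. We use the Whitney sum as the group law.

\begin{lemma}\label{lem:normal}
Up to sign, the normal invariant of $\bar F$ is $\nu(F)|_M$.
\end{lemma}

\begin{proof}
Take $F$ smooth and extend it radially to a proper map of vector bundles $W_k\to W_{k'}$ over $M$. The normal map corresponding to $\nu(F)|_M$ is the transverse preimage of a section of $W_{k'}$; see \cite[Chapter~2]{MM}. The radial extension is transverse to the tautological unit section. The preimage of that section is $M_k$, which maps to $M$ by $\bar F$.
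\end{proof}

Since $H^{4i}(M;\Q)=0$ for $i>0$, the groups $[M,G/O]$ and $[M,G/\Top]$ are finite. We may therefore work one prime at a time. A subscript $p$ on a classifying space denotes $p$-completion.

Consider any fibrewise map $F'$ whose degree is prime to $p$. After stabilizing and dividing by the degree, it becomes an oriented equivalence of $p$-local spherical fibrations. It thus has a class $\nu_p(F')\in[X,(G/O)_p]$; compare \cite[Section~4]{BM} and \cite[Section~5]{CN}. This class is additive under composition and join, and it vanishes for linear maps. For odd $p$ it is unchanged by the operation $F'\mapsto F'^+$, because $\eta^2$ vanishes in the localized fibre. We are thus free to choose between $F$ and $F^+$ at the prime two.

\subsection{Prime avoidance}

\begin{proposition}\label{prop:avoid}
If $p$ is odd and $p\nmid l$, then $\nu_p(F)=0$. If $4\nmid l$, then $F$ can be chosen so that $\nu_2(F)=0$.
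\end{proposition}

\begin{proof}
Put $a=v_p(l)$. The power map $S(2L^{p^a})\to S$ has degree prime to $p$. It induces a mod $p$ homology equivalence of Borel constructions, so it suffices to consider the pullback of $F$ to $S(2L^{p^a})$. If $a=0$, the Borel construction is $S^2$. Since $\pi_2(G/O)=\Z/2$, the first statement follows.

Let $p=2$ and $a\le1$. We claim that $W_k$ and $W_{k'}$ are isomorphic as oriented real equivariant bundles over $S(2L^{2^a})$. For $a=0$ this holds because $nk\equiv nk'\pmod2$. For $a=1$ we have $nk\equiv nk'\pmod4$. Choose odd integers $b_i$ with $\sum b_i=nk$ and $2(b_1+b_2)=nk-nk'$. Apply \eqref{eq:linear}, conjugate the first two summands of $\bigoplus L^{b_i}$, and apply \eqref{eq:linear} again. This proves the claim.

The map $M^{1,q}_{k,2^a}\to M_k$ has odd degree. By Lemma~\ref{lem:unique}, the pullback of $F$ or of $F^+$ is homotopic to the linear isomorphism just constructed.
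\end{proof}

\subsection{Extension over \texorpdfstring{$\CP^\infty$}{infinite projective space}}
For the rest of this section let $p\mid l$, with $4\mid l$ if $p=2$. For $p\nmid b$, let $\gamma_b\in[\CP^\infty,(G/O)_p]$ be the class of the power map $L\to L^b$.

Take $E$ and $E'$ as in Lemma~\ref{lem:elementary}. The maps $F\phi_kE$ and $\phi_{k'}E'$ have the same degree, which is prime to $l$. By Lemma~\ref{lem:unique} they have the same class $\nu_p$, after replacing $F$ by $F^+$ if necessary when $p=2$. Hence
\begin{equation}\label{eq:gamma}
 \nu_p(F)=z^*\gamma,\qquad \gamma=\sum_bn_b\gamma_b,\qquad \prod_bb^{n_b}=1.
\end{equation}
The sum consists of $n\gamma_{k'}-n\gamma_k$ and of one triple $\pm(\gamma_{1+x_1l}+\gamma_{1+x_2l}+\gamma_{1+x_3l})$ for each elementary factor. Put
\[
 \Pi=\prod_b\rho_b^{\,n_b}\in1+uR.
\]
We identify $R$ with $KO(\CP^\infty;\Z_p)$ by complexification. Then $\sigma_b^2$ is the reduced real class of $L^b$.

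We recall some facts from \cite[Chapter~5]{MM} and \cite[Chapter~V]{May}. Let $g$ be an odd integer that generates $\Z_p^\times$ topologically if $p$ is odd, and let $g=3$ if $p=2$.
\begin{enumerate}
\item[(a)] The Adams conjecture provides a map $\alpha\colon BSO_p\to(G/O)_p$ lifting $\psi^g-1$.
\item[(b)] There is an $H$-map $e\colon G/O\to BSO_\otimes$ whose Pontryagin character is $\hat A^{-1}$ of the underlying bundle. On $SG$ it is induced, up to inversion, by the unit of $KO$.
\item[(c)] For $p=2$, the map $e\alpha$ is a homotopy equivalence. For odd $p$, the Adams splitting $BSO_p\simeq B'\times B''$ is preserved by $\psi^g$. The map $\psi^g-1$ is an equivalence on $B''$, and $e\alpha|_{B'}$ followed by the projection to $B'$ is an equivalence.
\end{enumerate}
By (b) and \eqref{eq:gamma} we have $e(\gamma)=\Pi$.

\begin{lemma}\label{lem:detect}
Suppose that $z^*\Pi=1$ in $KO(M;\Z_p)$. If $p$ is odd, suppose also that $n(\sigma_{k'}^2-\sigma_k^2)$ pulls back to zero. Then $z^*\gamma=0$ on $M$.
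\end{lemma}

\begin{proof}
First we show that $[\CP^\infty,SG_p]=0$; compare \cite{Fe}. As a set this is the reduced $p$-adic stable cohomotopy of $\CP^\infty$ in degree zero, and $B\Z/p^\infty\to\CP^\infty$ is a mod $p$ equivalence. By the Segal conjecture \cite{Ca}, the corresponding group for $B\Z/p^j$ is the $p$-completed augmentation ideal of the Burnside ring. Restriction from $\Z/p^{j+1}$ to $\Z/p^j$ turns every nontrivial orbit into $p$ isomorphic orbits. So the transition maps are divisible by $p$, and the inverse limit is zero. The groups are compact, so there is no $\lim^1$ term.

Every $b$ prime to $p$ is, up to sign, a $p$-adic limit of powers of $g$. Since $(\psi^g-1)(uR)$ is compact, it contains $\psi^bu-u$. Thus the underlying bundle of $\gamma$ is $(\psi^g-1)\beta$ for some $\beta\in uR$. By the first paragraph, $\gamma=\alpha\circ\beta$.

On $M$, the underlying bundle of $z^*\gamma=\nu_p(F)$ is $n(\sigma_{k'}^2-\sigma_k^2)$, and $e(z^*\gamma)=z^*\Pi$. The hypotheses and (c) give $z^*\beta=0$. Hence $z^*\gamma=0$.
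\end{proof}

\subsection{The computation in real \texorpdfstring{$K$}{K}-theory}
The ideal
\[
 J=(2\sigma_l^2,\ u\sigma_l^2,\ 2u^{m+1},\ u^{m+2})\subset R
\]
pulls back to zero on $M$. Indeed, $\sigma_l^2$ comes from $\widetilde{KO}(S^2)=\Z/2$. Its complexification is zero, so it annihilates the realification $u$ of $t-1$. The class $\sigma_k^2$ is a unit multiple of $u$ and comes from the generator of $\widetilde{KO}(\CP^q)$. That generator satisfies the last two relations \cite{Fu}.

\begin{lemma}\label{lem:triple}
Each elementary map \eqref{eq:elementary} satisfies $\prod_i\rho_{1+x_il}=1+\rho_l^2G$, where $G\in R$ and the coefficient of $u$ in $G$ lies in $2\Z_p$.
\end{lemma}

\begin{proof}
Expanding the product gives $\prod_i\sigma_{1+x_il}=\sigma_3-\sum_i\sigma_{1-2x_il}$, and similarly $\sigma_1^3=\sigma_3-3\sigma_1$. Since $\sum x_i=0$, we can write $\sum_it^{x_il}-3=\sigma_l^2\sum_jc_jt^{jl}$ with $c_j\in\Z$. Subtracting the two expansions and dividing by $\sigma_1^3$, we find $G=-\sum_jc_j\rho_{1-2jl}$. If $p=2$, then $1-2jl\equiv1\pmod8$, and \eqref{eq:rho} finishes the proof.
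\end{proof}

\begin{proposition}\label{prop:vanish}
Suppose that $v(n(\eps_pk'-k))\ge2a+\lfloor m/h\rfloor$. If $p$ is odd or $m\ge2$, then $\nu_p(F)|_M=0$. If $p=2$ and $m=1$, then $\Pi$ is congruent to $1$ or to $1+\sigma_l^2$ modulo $J$.
\end{proposition}

\begin{proof}
Let $G\in R$ have its coefficient of $u$ in $2\Z_p$. Since $u\rho_l^2=\sigma_l^2$, we have $\rho_l^2G\equiv G(0)\rho_l^2$ modulo $J$. This applies to $G=\rho_l^2$, so $\Omega=1+\Z_p\rho_l^2+J$ is a multiplicative group. By Lemma~\ref{lem:triple}, it contains the factors of $\Pi$ that come from elementary maps.

The remaining factor is $P^n$, where $P=\sigma_{\eps_pk'}/\sigma_k$. Write $P^n=1+\rho_l^2\sum Q_ju^j$. By Proposition~\ref{prop:estimate}, $Q_0,\dots,Q_m\in\Z_p$. Hence the tail $\rho_l^2\sum_{j>m}Q_ju^j$ lies in $u^{m+1}R$. When $p=2$, its coefficient $l^2Q_{m+1}$ of $u^{m+1}$ is even, because $v(Q_{m+1})\ge-1$. So the tail lies in $J$. When $p=2$ we also have $v(Q_1)\ge m-1$.

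It follows that $P^n\in\Omega$, except that for $p=2$ and $m=1$ we may have $P^n\in(1+\sigma_l^2)\Omega$. An element of $\Omega$ with constant term $1$ lies in $1+J$. This proves the last statement, and shows that $\Pi\in1+J$ in the other cases.

For odd $p$, Proposition~\ref{prop:estimate} with exponent $2$ gives $n(P^2-1)\in(\rho_l^2,u^{m+1})$. Multiplying by $\sigma_k^2$, we get $n(\sigma_{k'}^2-\sigma_k^2)\in J$. Now apply Lemma~\ref{lem:detect}.
\end{proof}

\section{Surgery and the homeomorphism classification}\label{sec:surgery}

It remains to treat the topological normal invariant at the prime two when $4\mid l$. The space $(G/\Top)_2$ is a product of Eilenberg--MacLane spaces, with fundamental classes
\[
 \mathbf l\in H^{4*}(G/\Top;\Z_2),\qquad \mathbf k\in H^{4*-2}(G/\Top;\Z/2).
\]
Rationally, $1+8\mathbf l$ is the Hirzebruch class of the underlying bundle or its inverse. The Kervaire class $\mathbf k$ is additive under Whitney sum. See \cite{MS,BMM,MM}.

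\begin{proposition}\label{prop:top}
Let $p=2$ and $a\ge2$, and suppose that $v(n(\eps_2k'-k))\ge2a+1$. Then $\mathbf k(\gamma)=0$, and $\mathbf l(\gamma)$ is divisible by $l^2$. Consequently $\nu_2(F)$ maps to zero in $[M,(G/\Top)_2]$.
\end{proposition}

\begin{proof}
The power map $L^b\to L^{bb'}$ is the pullback of $L\to L^{b'}$ along the self-map of $\CP^\infty$ of degree $b$. For odd $b$ this self-map is the identity on mod $2$ cohomology. So $\mathbf k(\gamma_{bb'})=\mathbf k(\gamma_b)+\mathbf k(\gamma_{b'})$. Since $\prod b^{n_b}=1$, we get $\mathbf k(\gamma)=0$.

Write $\log(z/\tanh z)=\sum c_iz^{2i}$. Then $\sum2ic_iz^{2i}=1-2z/\sinh2z$, and $\sinh(2z)/2z\equiv1\pmod2$. Hence $ic_i\in\Z_2$. We have
\[
 \pm\log(1+8\mathbf l(\gamma))=\sum_{i\ge1}c_iS_iz^{2i},\qquad S_i=\sum_bn_b(b^{2i}-1).
\]
It therefore suffices to prove that $S_i\in8il^2\Z_2$.

By \eqref{eq:rho}, the coefficient of $u$ in $\Pi$ is $S_1/24$. Proposition~\ref{prop:estimate} and Lemma~\ref{lem:triple} give $\Pi\equiv1+\rho_l^2G\pmod{u^2}$ for some $G\in R$. Here $G(0)=0$ because $\Pi(0)=1$. Hence $S_1\in8l^2\Z_2$.

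Let $\lambda_b\in8\Z_2$ be the $2$-adic logarithm of $b^2$, and put $T_j=\sum_bn_b\lambda_b^j/j!$. Then $T_1=0$ and $S_i=\sum_{j\ge2}i^jT_j$. Let $j\ge3$. A weight $b\equiv1\pmod l$ has $v(\lambda_b)\ge a+1$, so
\[
 v(\lambda_b^j/j!)\ge ja+1\ge2a+3.
\]
Also $v(n(\lambda_{k'}-\lambda_k))\ge2a+2$, so $v(n(\lambda_{k'}^j-\lambda_k^j)/j!)\ge2a+2j$. Thus $T_j\in8l^2\Z_2$ for $j\ge3$. The result for $S_1$ now shows that $T_2\in8l^2\Z_2$ as well. Hence $S_i\in8il^2\Z_2$ for every $i$.

The last statement follows because $l^2z^2=0$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After composing with complex conjugation if necessary, a homeomorphism preserves $z$. So necessity follows from Lemma~\ref{lem:local}, Lemma~\ref{lem:linking} and Proposition~\ref{prop:necessity}.

Conversely, let $k$ and $k'$ be $N_{\Top}$-equivalent, and choose $F$ as in Section~\ref{sec:normal}. The normal invariant of $\bar F$ vanishes at all odd primes, by Propositions~\ref{prop:avoid} and~\ref{prop:vanish}. Its image in $[M,G/\Top]$ vanishes at two, by Proposition~\ref{prop:avoid} if $4\nmid l$ and by Proposition~\ref{prop:top} if $4\mid l$. For a closed simply connected manifold of dimension at least five, the topological structure set injects into $[M,G/\Top]$. Hence $\bar F$ is homotopic to a homeomorphism.
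\end{proof}

\section{The smooth classification}\label{sec:smooth}

\subsection{Almost diffeomorphism}
Dimensions seven and nine require one more step. We make it with a Novikov pinch map.

\begin{lemma}\label{lem:pinch}
Let $q\in\{2,3\}$ and $4\mid l$, and let $k,k'$ be $N_{\Diff}$-equivalent. Then $\nu_2(F)$ or $\nu_2(F^+)$ vanishes on the $7$-skeleton of $M$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:vanish} and Lemma~\ref{lem:detect}, we may assume that $\Pi\equiv1+\sigma_l^2$ modulo $J$. The map $\bar F^+$ is $\bar F$ followed by the pinch map of $M$ associated with $i\circ\eta^2$, where $i\colon S(W_{k'})\to M$ is as in Lemma~\ref{lem:unique}. The immersion $i$ is framed and so has a dual stable cohomotopy class $\tau\in\pi^2_s(M)$. The normal invariant $\varpi$ of the pinch map is the image of $1+\eta^2\tau\in[M,SG]$; see \cite[Section~7]{CH}. It is represented by $M\sqcup(T^2\times S^{2n-1})\to M$, where $T^2$ has the Lie framing.

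The class $\eta^2\in\pi_2KO$ is the realification of the Bott class. So $e(\varpi)-1$ is the realification of the complex Gysin class
\[
 i_!(1)=\pm(t^l-1)(1+t+\dots+t^{l-1}).
\]
This realification is $\pm\sigma_l^2(\rho_l^2-\rho_{l-1}^2)$, which is congruent to $\sigma_l^2$ modulo $J$.

Pull the normal map back to a singular manifold $V\to M$. The result is $V\sqcup(T^2\times V')\to V$, where $V'$ is an $l$-fold cover of a closed manifold. By the product formula, its Kervaire invariant is the Euler characteristic of $V'$ modulo $2$. This is zero, so $\mathbf k(\varpi)=0$.

Together with Proposition~\ref{prop:top}, this shows that $e$ and $\mathbf k_6$ are both trivial on $\nu_2(F^+)|_M$. The map $(e,\mathbf k_6)\colon G/O\to BSO_\otimes\times K(\Z/2,6)$ is a $2$-local isomorphism on homotopy groups through degree seven, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
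Necessity follows from Proposition~\ref{prop:necessity} as before. Let $k$ and $k'$ be $N_{\Diff}$-equivalent. By Propositions~\ref{prop:avoid} and~\ref{prop:vanish} and Lemma~\ref{lem:pinch}, we can choose $F$ so that the smooth normal invariant of $\bar F$ is zero, unless $q=3$ and $4\mid l$. The surgery exact sequence \cite{Wa} then shows that $\bar F$ is homotopic to a diffeomorphism $M_k\#\Sigma\to M_{k'}$ with $\Sigma\in bP_{2q+4}$.

In the excepted case the normal invariant vanishes on the complement of a point, so it comes from $\pi_9(G/O)$. Every element of this group is the normal invariant of a homotopy sphere. Connected sum with a suitable homotopy sphere reduces us to the previous situation.
\end{proof}

\subsection{The homotopy sphere for even \texorpdfstring{$q$}{q}}
Let $q$ be even and put $4j=2q+4$. Let $D$ be a compact smooth $4j$-manifold whose boundary is homeomorphic to some $M_k$, and let $c$ be an integral lift of $w_2(D)$. Write $\ph$ for the reduced Pontryagin character of the tangent bundle, and consider the components of degree $4j$ of
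\[
 \Phi_0=\exp(c/2)\hat A+\mu_0\cL,\qquad \Phi_1=\exp(c/2)\hat A\cdot\ph+\mu_1\cL.
\]
The $2j$th power sum of the Chern roots occurs in $\hat A$, $\ph$ and $\cL$ with the respective coefficients
\begin{equation}\label{eq:leading}
 -\frac{B_{2j}}{2j\,(2j)!},\qquad \frac{2}{(2j)!},\qquad \frac{B_{2j}}{2j\,(2j)!\,\mu_0}.
\end{equation}
So $\Phi_0$ and $\Phi_1$ are polynomials in $c^2,p_1,\dots,p_{j-1}$. These classes lift uniquely to $(D,\partial D)$ rationally, and we can define
\[
 I_i(D,c)=\langle\Phi_i,[D,\partial D]\rangle-\mu_i\sign D\qquad(i=0,1).
\]
Combinations of this kind go back to \cite{EK,Br}. Suppose that two pairs $(D,c)$ have boundaries related by a diffeomorphism preserving the orientation and $c$. By the index theorem, their invariants $I_i$ differ by integers. If $c=0$ on both and $j$ is odd, the invariants $I_0$ differ by an even integer.

Assume now that $k'-k$ is even and $n(k'-k)\in N_{\Diff}\Z$. Then $l^2\mid k'-k$. Let $\theta'\in\{0,1\}$ be the parity of $k$, and put $y'=y-\frac{k'-k}{l}x$. The classes
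\[
 c=\theta y+\theta'x\in H^2(D_k),\qquad c'=\theta y'+\theta'x\in H^2(D_{k'})
\]
lift $w_2$, and both restrict to $(\theta k+\theta'l)z$. They vanish if $k$ is even.

\begin{lemma}\label{lem:difference}
The difference $I_i(D_{k'},c')-I_i(D_k,c)$ equals $(k'-k)s_0$ for $i=0$, and is congruent to $(k'-k)s_1$ modulo $\Z$ for $i=1$.
\end{lemma}

\begin{proof}
The intersection form of $D_k$ has matrix $\left(\begin{smallmatrix}k&-l\\-l&0\end{smallmatrix}\right)$, so its signature is zero. Thus $I_i(D_k,c)=\langle\Phi_i\rangle_k$.

The Euler class of $D_{k'}$ is $kx-ly'$. Hence passing from $k$ to $k'$ replaces $y$ by $y'$ in $\chi$ and $c$, and leaves the other Chern roots unchanged. Since $x^2=0$, this adds to a function of $\chi$ and $c$ its $y$-derivative multiplied by $-\frac{k'-k}{l}x$. Apply this to $\exp(c/2)/(2\sinh(\chi/2))$ and to $\coth\chi$. We find that $\langle\exp(c/2)\hat A\rangle_k$ changes by $(k'-k)A_n$ and that $\langle\cL\rangle_k$ changes by $(k'-k)\Lambda$.

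Finally, $\ph=4n\sinh^2(y/2)+4\sinh^2(\chi/2)$. The first summand contributes $(k'-k)nA_{n-2}$ to the difference. For each of $k$ and $k'$, the second summand contributes the difference of the indices of two Dirac operators on $\CP^1\times\CP^q$, which is an integer.
\end{proof}

Let $\Sigma_j$ be the Milnor sphere, which bounds a parallelizable $4j$-manifold of signature $8$. Let $\beta_j$ be the numerator of $|B_{2j}|/4j$; it is odd. Put
\[
 o_j=2^{2j-2}(2^{2j-1}-1)\beta_j=\beta_j/(8\mu_0).
\]
By \cite{KM} and the Adams conjecture, $\Sigma_j$ generates $bP_{4j}$ and has order $o_j$ for even $j$ and $2o_j$ for odd $j$.

\begin{lemma}\label{lem:inertia}
If $j$ and $k$ are odd, then $M_k\#o_j\Sigma_j$ is diffeomorphic to $M_k$.
\end{lemma}

\begin{proof}
As $M_k$ is not spin, $Sq^2$ is nonzero on $H^{4j-3}(M_k;\Z/2)$. Collapsing the lower cells gives a map from the suspension of $M_k$ to $S^{4j-4}\wedge\CP^2$ of degree one on the top cell. By Bott periodicity, the target carries a real bundle $\beta$ whose Pontryagin character generates the top integral cohomology group.

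By the Adams conjecture, $3^s(\psi^3-1)\beta$ is fibre homotopically trivial for some $s$. It therefore defines a normal map over $M_k\times[0,1]$ relative to the boundary. By \eqref{eq:leading}, its surgery obstruction in $L_{4j}(\Z)=\Z$ is
\[
 \pm3^s(3^{2j}-1)\frac{B_{2j}}{4j}\cdot\frac{1}{8\mu_0}.
\]
This integer has $2$-adic valuation $2j-2$, as does $o_j$. The stabilizer in $L_{4j}(\Z)$ of the identity of $M_k$ in the smooth structure set contains both this integer and $2o_j$. Hence it contains $o_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffeo}]
Suppose that the manifolds are diffeomorphic. Using the two conjugations of Section~\ref{sec:basic}, and possibly replacing $k'$ by $-k'$, we may assume that the diffeomorphism preserves $z$ and the orientation. Lemma~\ref{lem:linking} and Proposition~\ref{prop:necessity} give the first two conditions. Lemma~\ref{lem:difference} gives the other two, since $j$ is odd exactly when $4\mid q$.

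Conversely, assume the four conditions. The proof of Theorem~\ref{thm:almost} gives a diffeomorphism $M_k\#d\Sigma_j\to M_{k'}$ preserving $z$ and the orientation, for some $d\in\Z$. The left side bounds the boundary connected sum of $D_k$ with a parallelizable manifold of signature $8d$. This changes $I_i$ by $-8d\mu_i$. By Lemma~\ref{lem:difference} and the last two conditions,
\[
 8d\mu_0\in\delta\Z,\qquad \frac{4j}{B_{2j}}\cdot8d\mu_0\in\Z.
\]
As $\beta_j$ is odd, $\delta\beta_j$ divides $8d\mu_0$. In other words, $\delta o_j$ divides $d$. If $j$ or $k$ is even, then $d\Sigma_j$ is the standard sphere. If both are odd, apply Lemma~\ref{lem:inertia}.
\end{proof}

\section{Einstein metrics and nonnegative curvature}\label{sec:geometry}

\subsection{Homeomorphic homogeneous Einstein manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(i)]
For $l=4$ we have $N_{\Top}=32$ and $N_{\Diff}=2^{4+q/2}$. The sum of two integers of the form $1+32i$ is not divisible by $4$. So the first statement follows from Theorems~\ref{thm:main} and~\ref{thm:almost}.

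A homotopy equivalence $f\colon M_1\to M_{33}$ preserves $z$ up to sign. Hence the complexification of $f^*TM_{33}-TM_1$ is $n(\sigma_{33}^2-\sigma_1^2)$. The manifold $M_1$ is the sphere bundle of $2L^4$ over $\CP^q$. By the Gysin sequence, the kernel of $\Z_2[[t-1]]\to K(M_1;\Z_2)$ is generated by $\sigma_4^2$ and $(t-1)^n$.

If the difference of the tangent bundles vanished, then
\[
 n\,\frac{\sigma_{33}^2-\sigma_1^2}{\sigma_4^2}=n\,\frac{\rho_{33}^2-1}{\rho_4^2}
\]
would have coefficients in $\Z_2$ modulo $(t-1)^{n-2}$. By Proposition~\ref{prop:estimate} with exponent $2$, its coefficient of $u^3$ has valuation $-1$. This is a contradiction for $n\ge9$.
\end{proof}

\subsection{Moduli spaces of nonnegatively curved metrics}
Let $q$ and $k$ be even, and give $M_k$ the metric induced by the product of round spheres. Dessai, Klaus and Tuschmann \cite[Sections~2 and~3]{DKT} show that this metric has nonnegative sectional and positive Ricci curvature. Their formula for its Kreck--Stolz $s$-invariant \cite{KS93} has absolute value $|ks_0|$ in our notation. They also show that two such metrics on one manifold lie in different path components of the moduli space if these values differ.

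\begin{proof}[Proof of Theorem~\ref{thm:geometry}(ii)]
By Theorem~\ref{thm:diffeo}, $M_k$ is diffeomorphic to $M_{k'}$ for all $k'$ in an infinite arithmetic progression. So it suffices to show that $s_0\ne0$ for odd $l\ge3$.

Integrate by parts in the definitions of $A_n$ and $\Lambda$, and apply the residue theorem to a period strip. With $\varphi_i=\pi i/l$ and $f_i=\cos\varphi_i/\sin^{n+1}\varphi_i$, the result is
\[
 (-1)^{(n+1)/2}\,\frac{2^nl^2}{n}\,s_0
 =\sum_{0<i<l/2}\left((-1)^{i-1}-\frac{\cos^{n-2}\varphi_i}{2(2^n-1)}\right)f_i.
\]
On $(0,\pi/2)$ we have $\tan\varphi+2\cot\varphi\ge2/\sin\varphi\ge2/\varphi$. Hence $\varphi^2\cos\varphi/\sin^{n+1}\varphi$ is decreasing there. So the $f_i$ decrease and satisfy $f_i\le f_1/i^2$. The right side is therefore at least $\left(\frac34-\frac{2}{14}\right)f_1>0$.
\end{proof}

\end{document}
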